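# Imaginary-covariate Bayes factors for binary regression models with applications to logistic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Default Bayes factors for logistic regression usually involve a scale parameter, a Laplace expansion, or maximum likelihood estimates that fail to exist under separation. We construct one that involves none of these. The evidence for a model is the probability that the sample becomes separated when one imaginary covariate of pure noise is added, divided by the number of linearly independent sets of rows of the design. For every design, this ratio is exactly a probability distribution on the responses. Its worst-case regret over designs is the smallest possible, and it can be approximated to any relative accuracy in polynomial time. It is asymptotically the marginal likelihood of an explicit proper prior, which gives the Zellner–Siow prior on the slopes in probit regression with Gaussian covariates. For $p$ Gaussian or independent sub-Gaussian covariates, the procedure selects the true model under a minimum-signal condition of optimal order. The link may be unknown, and the number of active covariates may be of order $n/\log(np)$.

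## 1 Introduction

Binary regression is among the most common settings for variable selection, yet it has no agreed default Bayes factor. Improper priors leave Bayes factors undefined. Proper priors introduce a scale whose effect does not vanish as the sample grows. Binary responses add the difficulty of separation (Albert and Anderson, 1984), under which the likelihood has no maximizer around which to expand.

For Gaussian linear models, the choices include mixtures of $g$-priors (Zellner and Siow, 1980; Liang et al., 2008), fractional Bayes factors (O'Hagan, 1995) and intrinsic Bayes factors (Berger and Pericchi, 1996). Bayarri et al. (2012) give criteria for judging them. Versions for generalized linear models are due to Sabanés Bové and Held (2011), Li and Clyde (2018) and Fouskakis et al. (2018). Our starting point is the Laplace power-expected-posterior (LPEP) prior of Porwal and Rodriguez (2021). They seek a default procedure that is defined under separation, tractable, intrinsically consistent and selection consistent. That manuscript treats fixed $p$, and names growing $p$ and sensitivity to the hyperprior as matters for further work.

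Existing consistency proofs for growing $p$ rely on quadratic expansions of the log-likelihood (Barber et al., 2016), which restrict the number $s$ of active covariates. Lee et al. (2024) require $s^3\log p=o(n)$, and Li and Lu (2026) require $s^2\log p=o(n)$.

This paper replaces imaginary responses by a single imaginary covariate and uses separation itself to measure evidence. The resulting imaginary-covariate (IC) marginal likelihood has no hyperparameter, and we prove the following.

1. It is exactly normalized for every design and has the smallest possible worst-case regret (Theorem 1).
2. It has an explicit proper intrinsic prior and is consistent for fixed $p$ under finite second moments (Theorems 2–4).
3. It can be approximated in polynomial time for every data set, separated or not (Theorem 5).
4. For every design and coefficient vector, the posterior concentrates on small models that fit well (Theorem 6).
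5. The expected Bayes factor for irrelevant Gaussian covariates is bounded independently of $n$, whatever the responses are (Theorem 7).
6. For Gaussian or independent sub-Gaussian covariates, selection is consistent with $s\log(np)$ up to a constant multiple of $n$, under an unknown link (Theorem 8).

We know of no other default Bayes factor with this combination of properties. Two limits of scope should be noted. Like intrinsic and fractional Bayes factors, the IC Bayes factor is shown to correspond to a prior only asymptotically. Also, Theorem 8 concerns random designs and binary responses, whereas the two papers just cited cover fixed designs and other responses as well.

Section 2 reviews the ideas we build on. Section 3 gives the construction, and Section 4 develops it for logistic and probit regression. Section 5 treats growing $p$, and Section 6 discusses what remains open. Proofs are in the appendices.

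## 2 Default Bayes factors: A brief review

Code the responses as $y\in\{-1,1\}^n$, and let $X$ be an $n\times d$ matrix with rows $x_i'$. Let $F$ be a distribution function with a positive, continuous, even density $f$. The likelihood is
$$P_\beta(y)=\prod_{i=1}^nF(y_ix_i'\beta),\qquad \beta\in\mathbb R^d .$$
For variable selection, $x_i=(1,w_i')'$ with $w_i\in\mathbb R^p$. A model is a set $\gamma\subseteq\{1,\dots,p\}$, and $X_\gamma$ contains the intercept and the columns in $\gamma$. The true coefficient vector is $\beta^*$, the true model is $\gamma_T$, and $s=|\gamma_T|$.

Intrinsic Bayes factors average over minimal training samples taken from the data. Expected-posterior priors (Pérez and Berger, 2002) average over imaginary samples, and the LPEP prior tempers a Gaussian approximation to the likelihood of such a sample. Berger and Pericchi (1996) ask that a default method agree asymptotically with the Bayes factor of a reasonable prior, called its *intrinsic prior*.

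A finite-sample criterion comes from coding theory. The *regret* of a distribution $q$ on $\{-1,1\}^n$ is
$$\operatorname{Reg}(q,X)=\max_y\log\frac{\sup_\beta P_\beta(y)}{q(y)} .$$
It is the largest complexity penalty that $q$ ever charges, and it is at least $\log\sum_y\sup_\beta P_\beta(y)$ (Shtarkov, 1987). For the logistic link, Chardon et al. (2026) bound this sum by
$$N_{n,d}=\sum_{k=0}^d\binom nk$$
and show that the resulting order $d\log(en/d)$ cannot be improved. Qian et al. (2024) obtain regret $O(d\log n)$ by a construction whose worst-case cost is exponential in $d$.

Finally, the model has the latent form $y_i=\operatorname{sign}(x_i'\beta+\varepsilon_i)$ (Albert and Chib, 1993). The approach of Dempster (1966), and generalized fiducial inference after it (Hannig et al., 2016), conditions $\varepsilon$ on the event that such equations can be solved for the parameter. The probability of that event is the basis of our construction.

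## 3 The imaginary-covariate marginal likelihood for binary regression models

Let the imaginary covariate $\varepsilon$ have $n$ independent entries with law $F$. Define
$$\mathcal C(X,y)=\{u\in\mathbb R^n:\ \text{for some }\beta,\ y_i(x_i'\beta+u_i)\ge0\text{ for all }i\}.$$
This polyhedral cone is the sum of the column space of $X$ and the orthant containing $y$. Put
$$A(X,y)=\Pr\{\varepsilon\in\mathcal C(X,y)\}.$$
Thus $A(X,y)$ is the probability that the sample is separated once $\varepsilon$ is included with a positive coefficient. Let $N(X)$ be the number of sets $I\subseteq\{1,\dots,n\}$, including the empty set, for which the rows indexed by $I$ are linearly independent. For rows in general position, $N(X)=N_{n,d}$. The **IC marginal likelihood** is
$$m(y\mid X)=\frac{A(X,y)}{N(X)} .\tag{1}$$

**Theorem 1.**

1. *For every $X$, $\sum_y m(y\mid X)=1$.*
2. *For every $X$ and $y$, $A(X,y)\ge\sup_\beta P_\beta(y)$. Hence $\operatorname{Reg}(m,X)\le\log N(X)\le\log N_{n,d}$.*
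3. *For all $n,d\ge1$,*
$$\sup_{X\in\mathbb R^{n\times d}}\ \min_q\ \operatorname{Reg}(q,X)=\log N_{n,d}.$$

Summing the second statement over $y$ recovers the bound of Chardon et al. (2026), for which we claim no novelty. The third statement shows that the bound is exact and that no marginal likelihood has a better guarantee over all designs than (1).

Mixtures of $g$-priors have no such guarantee. Take $X=(M,1,\dots,1)'$, $y=(1,\dots,1)'$ and $\beta\mid g\sim N(0,g/X'X)$, with a mixing law that does not depend on $M$. As $M\to\infty$, the marginal likelihood is at most $2^{-(n-1)}+o(1)$, although the model fits perfectly. Formula (1) gives $1/(n+1)$.

Write $A_\gamma$, $N_\gamma$ and $m_\gamma$ for the quantities attached to $X_\gamma$. The IC Bayes factor of $\gamma$ against $\gamma'$ is $m_\gamma/m_{\gamma'}$. Given a prior $\pi(\gamma)$ on models, we set $\Pi(\gamma\mid y)\propto\pi(\gamma)m_\gamma$.

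For the intercept-only model with $n_1$ positive responses, $\varepsilon\in\mathcal C$ means that those observations carry the $n_1$ largest entries of $\varepsilon$. Hence $m_\emptyset=\{(n+1)\binom n{n_1}\}^{-1}$. This is exactly the marginal likelihood under a uniform prior on the success probability.

## 4 The IC Bayes factor for logistic and probit regression

From now on, $F$ is the logistic distribution function or the standard normal distribution function $\Phi$.

### 4.1 Properties of the IC Bayes factor

#### 4.1.1 Invariance and predictive matching

Both $A$ and $N$ depend on $X$ only through its column space, so (1) is unchanged by linear reparametrization. If the rows of $X$ are linearly independent, then $A=1$ and $N=2^n$. All models that are saturated for a given sample therefore receive exactly the same evidence.

#### 4.1.2 Intrinsic consistency

Suppose that the rows are independent and identically distributed. Draw $d$ of them, conditioned on being linearly independent, and give their success probabilities independent uniform priors. This determines a proper prior for $\beta$, with density
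$$\pi^I(\beta)=\frac1\kappa\,\mathsf E\Big[|\det(x_1,\dots,x_d)|\prod_{i=1}^df(x_i'\beta)\Big],\qquad \kappa=\Pr\{\det(x_1,\dots,x_d)\ne0\}.$$
It is a conditional means prior (Bedrick et al., 1996), averaged over minimal training designs.

**Theorem 2.** *Let $(x_i,y_i)$ be independent and identically distributed, with $\Pr(y_i=1\mid x_i)=F(x_i'\beta^*)$. Assume that $d$ is fixed and that $\mathsf E\,x_1x_1'$ is finite and nonsingular. Then, almost surely,*
$$\frac{m(y\mid X)}{\int P_\beta(y)\,\pi^I(\beta)\,d\beta}\longrightarrow1 .$$

The proof rests on an exact expansion of $A(X,y)$ as a sum over all minimal training designs (Lemma 1). In this sense, (1) collapses an average of the kind used by intrinsic Bayes factors into a single integral over a convex set.

#### 4.1.3 Tail behavior

**Theorem 3.** *Let $x_i=(1,w_i')'$ with $w_i\sim N(\mu,\Sigma)$ and $\Sigma$ nonsingular. Let $b$ be the vector of slopes under $\pi^I$. Then $t\Pr(\|\Sigma^{1/2}b\|>t)$ has a finite positive limit as $t\to\infty$. If $F=\Phi$, then $b$ is multivariate Cauchy with center zero and scale matrix $\Sigma^{-1}$.*

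The last law is the large-sample form of the Zellner–Siow prior. Both its Cauchy shape and its scale follow from (1).

#### 4.1.4 Model selection consistency

**Theorem 4.** *Let $p$ be fixed, let the full model satisfy the assumptions of Theorem 2, and let every model have a fixed positive prior probability. Then $\Pi(\gamma_T\mid y)\to1$ in probability.*

#### 4.1.5 Information consistency

The cone $\mathcal C(X,y)$ is closed, so $A(X,y)=1$ exactly when it is all of $\mathbb R^n$. This holds if and only if some $\beta$ has $y_ix_i'\beta>0$ for all $i$, as one sees by considering $u=-y$. The evidence for a model therefore reaches its upper bound $1/N(X)$ precisely at completely separated samples.

### 4.2 Computation and Markov chain Monte Carlo sampling

**Theorem 5.** *There is a randomized algorithm that, for every rational $X$ and every $y$, returns $m(y\mid X)$ with relative error at most $\epsilon$ with probability at least $3/4$. Its running time is polynomial in $n$, $d$, the bit length of $X$ and $1/\epsilon$.*

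To explore the model space, observe that $\Pi(\gamma\mid y)$ is a marginal of the density proportional to
$$\frac{\pi(\gamma)}{N_\gamma}\ \mathbf 1\{u\in\mathcal C(X_\gamma,y)\}\prod_{i=1}^nf(u_i).$$
The full conditional of $u_i$ is $F$ restricted to an interval whose endpoint is found by linear programming. A symmetric proposal $\gamma\to\gamma'$ is rejected unless $u\in\mathcal C(X_{\gamma'},y)$. Otherwise it is accepted with probability $\min\{1,\pi(\gamma')N_\gamma/(\pi(\gamma)N_{\gamma'})\}$. No regression coefficients are sampled. The update of $u$ is analogous to that of Jacob et al. (2021) for categorical data.

## 5 Model selection when the number of covariates grows

Throughout this section, $n,p\ge2$ and $\pi(\gamma)\propto\rho^{|\gamma|}$, with no cap on the model size.

### 5.1 Arbitrary designs

Let $h^2(\theta,\theta')=1-\sqrt{\theta\theta'}-\sqrt{(1-\theta)(1-\theta')}$. The squared Hellinger distance from the truth to model $\gamma$ is
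$$H^2(\gamma)=\inf_b\sum_{i=1}^nh^2\big(F(x_{\gamma,i}'b),F(x_i'\beta^*)\big).$$

**Theorem 6.** *Let $\rho=(np)^{-2}$ and $y\sim P_{\beta^*}$. For every design and every $\beta^*$,*
$$\mathsf E\,\Pi\Big(|\gamma|\le3s+1,\ H^2(\gamma)\le12(s+1)\log(np)\ \Big|\ y\Big)\ge1-\frac3{np}.$$

### 5.2 Irrelevant covariates

The next result assumes nothing about the responses or about the covariates already in the model.

**Theorem 7.** *Let $F=\Phi$, and let $\gamma_0$ be a model with $s$ covariates. Suppose that, given $(y,X_{\gamma_0})$, the remaining columns equal $X_{\gamma_0}\Gamma+E$. Here $\Gamma$ is fixed, and the rows of $E$ are independent $N(0,\Omega)$ with $\Omega$ nonsingular. Then, for every set $J$ of $k$ remaining covariates,*
$$\mathsf E\Big[\frac{m_{\gamma_0\cup J}}{m_{\gamma_0}}\ \Big|\ y,X_{\gamma_0}\Big]\le\prod_{j=1}^k5(s+1+j).\tag{2}$$
*Consequently, if $5p\rho<1$,*
$$\mathsf E\Big[\sum_{\gamma\supsetneq\gamma_0}\frac{\Pi(\gamma\mid y)}{\Pi(\gamma_0\mid y)}\ \Big|\ y,X_{\gamma_0}\Big]\le(1-5p\rho)^{-(s+2)}-1 .$$

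### 5.3 Selection at the optimal signal strength

Let $(w_i,y_i)$ be independent and identically distributed, with
$$\Pr(y_i=1\mid w_i)=\Psi(\eta_i),\qquad \eta_i=x_i'\beta^*,\qquad |\mathsf E\eta_i|\le B,\qquad \operatorname{Var}\eta_i\le B^2 .$$
Here $\Psi$ is any distribution function with a positive continuous density $\psi$, such as the logistic. The procedure does not use $\Psi$. This robustness to the link is in the spirit of Li and Duan (1989). We assume one of the following.

- **(a)** $w_i$ is Gaussian, with arbitrary mean and arbitrary nonsingular covariance.
- **(b)** The coordinates of $w_i$ are independent, with mean zero, variance one and $\mathsf Ee^{tw_{ij}}\le e^{D^2t^2/2}$ for all $t$.

Case (b) includes standardized binary covariates. In case (a) we set $D=1$. The signal that model $\gamma$ misses is $\tau^2(\gamma)=\operatorname{Var}(\eta_i\mid w_{\gamma,i})$, which is a constant in both cases.

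**Theorem 8.** *Let $F=\Phi$ and $\rho=(np)^{-a}$. Assume $a\ge2$ in case (a), and $a\ge a_0$ in case (b), where $a_0$ depends only on $(\Psi,B,D)$. There is a constant $K=K(\Psi,B,D,a)$ such that, if $n\ge K$ and*
$$n\,\tau^2(\gamma)\ge K\,|\gamma_T\setminus\gamma|\,\log(np)\qquad\text{whenever }|\gamma|\le5s,\tag{3}$$
*then*
$$\mathsf E\,\Pi(\gamma_T\mid y)\ge1-\frac6{np}.$$

Suppose that all principal submatrices of $\operatorname{Cov}(w_i)$ of order at most $6s$ have eigenvalues at least $\lambda_*$. Then (3) follows from
$$n\lambda_*\min_{j\in\gamma_T}\beta_j^{*2}\ge K\log(np).$$
There is no separate sparsity assumption, and $s$ can be of order $n/\log(np)$.

When $\log n=O(\log p)$, this order cannot be improved. Take logistic regression with independent standard covariates, zero intercept and one slope equal to $t$. Each of the $p$ possible laws is within Kullback–Leibler divergence $nt^2/8$ of the null law. By Fano's inequality, every consistent selector needs $nt^2$ to be at least of order $\log p$.

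## 6 Discussion

Two facts drive the results. Exact normalization supplies the complexity penalty and shows that $A_\gamma$ is exponentially small when the responses are noisy. Convexity of $\mathcal C(X,y)$ then allows neighboring models to be compared directly. Neither marginal likelihood has to be approximated, so the restrictions on $s$ that come from quadratic expansions do not arise.

Several questions remain open. Theorems 7 and 8 apply to logistic data but use a Gaussian imaginary covariate, and we have not proved them for a logistic one. Theorem 8 assumes a bounded signal and does not cover general dependent covariates. Theorem 5 concerns one model at a time, and we give no mixing bound for the sampler over models. The construction does not extend directly to unbounded counts, and its empirical performance has not been studied.

## Appendix A. Proof of Theorem 1 (Normalization and regret)

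Call $u\in\mathbb R^n$ *generic* if the equations $x_i'\beta+u_i=0$, $i\in I$, have no solution whenever the rows in $I$ are linearly dependent. Only a finite union of proper subspaces is excluded, so $\varepsilon$ is generic almost surely. Almost surely it also avoids the boundary of every $\mathcal C(X,y)$. The number of $y$ with $\varepsilon\in\mathcal C(X,y)$ then equals the number of open regions cut out by the hyperplanes $\{\beta:x_i'\beta+\varepsilon_i=0\}$. A zero row defines no hyperplane and simply fixes $y_i$.

By Zaslavsky (1975), the number of regions of an affine arrangement is $\sum_I(-1)^{|I|-\operatorname{rank}(I)}$, summed over the sets of hyperplanes that have a common point. For generic $\varepsilon$, these are exactly the independent sets, and each contributes one. The count is therefore $N(X)$ almost surely. Taking expectations proves the first statement.

For fixed $\beta$, the event that $y_i(x_i'\beta+\varepsilon_i)\ge0$ for all $i$ has probability $P_\beta(y)$ and implies $\varepsilon\in\mathcal C(X,y)$. This proves the second statement. In particular, $A\ge2^{-n}$.

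For the third, take $v_1,\dots,v_n\in\mathbb R^d$ in general position and put $x_i=M^{-i}v_i$. Let $k(y)$ be the largest $k$ for which some $b$ has $y_iv_i'b>0$ for all $i\le k$. With $\beta=M^{k(y)+1/2}b$, we get $P_\beta(y)\to2^{k(y)-n}$ as $M\to\infty$. By Cover (1965), exactly $C_j=2\sum_{l<d}\binom{j-1}l$ labelings of the first $j$ vectors are separable. Since $2^k=1+\sum_{j=1}^k2^{j-1}$,
$$\liminf_{M\to\infty}\sum_y\sup_\beta P_\beta(y)\ge\sum_y2^{k(y)-n}=1+\frac12\sum_{j=1}^nC_j=1+\sum_{l<d}\binom n{l+1}=N_{n,d}.$$
Shtarkov's lower bound completes the proof. $\square$

## Appendix B. Proof of Theorem 2 (Intrinsic consistency)

Put $\lambda=f/F$. For both links, $-1\le\lambda'<0$ and $\lambda(t)\le1+|t|$.

**Lemma 1.** *Suppose that $b=0$ is the only vector with $y_ix_i'b\ge0$ for all $i$. Let $v$ lie outside the span of every $d-1$ rows. Then $A(X,y)=\binom nd\int P_\beta(y)U_n(\beta)\,d\beta$, where*
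$$U_n(\beta)=\binom nd^{-1}\sum_{|I|=d}|\det X_I|\ \mathbf 1\{v\in\operatorname{cone}(y_ix_i:i\in I)\}\prod_{i\in I}\lambda(y_ix_i'\beta).$$

*Proof.* The polyhedron $Q=\{\beta:y_i(x_i'\beta+\varepsilon_i)\ge0\text{ for all }i\}$ is bounded. If it is nonempty, $v'\beta$ attains its minimum over $Q$ at a vertex. For generic $\varepsilon$, exactly $d$ constraints are tight there. If they are indexed by $I$, optimality gives $v\in\operatorname{cone}(y_ix_i:i\in I)$.

Conversely, suppose that $v$ lies in this cone and that $\beta_I=-X_I^{-1}\varepsilon_I$ belongs to $Q$. All coefficients of $v$ in the cone are positive, so $\beta_I$ is the unique minimizer and $I$ is its set of tight constraints. Hence, almost surely,
$$\mathbf 1\{Q\ne\emptyset\}=\sum_{I:\ \det X_I\ne0}\mathbf 1\{v\in\operatorname{cone}(y_ix_i:i\in I)\}\,\mathbf 1\{\beta_I\in Q\}.$$
The vector $\beta_I$ has density $|\det X_I|\prod_{i\in I}f(x_i'\beta)$. Given $\beta_I=\beta$, it lies in $Q$ with probability $\prod_{i\notin I}F(y_ix_i'\beta)$. Take expectations. $\square$

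The concave functions $n^{-1}\log(P_\beta/P_{\beta^*})$ converge almost surely at each point, and hence uniformly on compact sets. The limit is continuous and is negative except at $\beta^*$. By concavity, for each $r>0$ there is $c_r>0$ such that, almost surely for large $n$,
$$P_\beta(y)\le P_{\beta^*}(y)\,e^{-c_rn\|\beta-\beta^*\|}\qquad\text{whenever }\|\beta-\beta^*\|\ge r.\tag{4}$$
Also $\int P_\beta\,d\beta\ge P_{\beta^*}e^{-o(n)}$. Let $\nu_n$ be the distribution with density proportional to $P_\beta(y)$. It follows that $\int\chi\,d\nu_n\to\chi(\beta^*)$ for every continuous $\chi$ of polynomial growth. Inequality (4) also rules out separation, so Lemma 1 applies for large $n$. By Fubini's theorem, a fixed $v$ can be chosen that meets its hypothesis almost surely.

Let $W_n$ be the U-statistic with the integrable kernel $\prod_{i\in I}\|x_i\|(1+\|x_i\|)$. It converges almost surely by the strong law for U-statistics. Hadamard's inequality and the bounds on $\lambda$ give
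$$U_n(\beta)\le W_n(1+\|\beta\|)^d,\qquad |U_n(\beta)-U_n(\beta^*)|\le d\,W_n\|\beta-\beta^*\|(1+\|\beta\|+\|\beta^*\|)^{d-1}.\tag{5}$$

Given $d$ linearly independent rows, exactly one choice of their signs puts $v$ in the cone. Since $F\lambda=f$, this gives $\mathsf EU_n(\beta^*)=\kappa\pi^I(\beta^*)$. The same strong law yields $U_n(\beta^*)\to\kappa\pi^I(\beta^*)$ and $N(X)/\binom nd\to\kappa$. Here $\kappa>0$ because $\mathsf Ex_1x_1'$ is nonsingular. By (5),
$$\frac{m(y\mid X)}{\int P_\beta\,d\beta}=\frac{\binom nd}{N(X)}\int U_n\,d\nu_n\longrightarrow\pi^I(\beta^*).\tag{6}$$
The density $\pi^I$ is bounded, continuous and positive, so $\int\pi^I\,d\nu_n$ has the same positive limit. $\square$

## Appendix C. Proof of Theorem 3 (Tail behavior)

Let $k=d-1$. Under $\pi^I$, the coefficients solve $\beta_0\mathbf 1+Wb=\varepsilon$, where $W$ has $k+1$ Gaussian rows. Project onto an orthonormal basis of $\mathbf 1^\perp$. This gives $Z\Sigma^{1/2}b=e$, where $Z$ is a $k\times k$ standard Gaussian matrix independent of the projected noise $e$.

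Given $e$, the vector $Z^{-1}e$ is spherically symmetric. Its norm is distributed as $\|e\|$ divided by the distance from one row of $Z$ to the span of the others. That distance has the law of $|\xi|$ with $\xi\sim N(0,1)$. Hence $\Sigma^{1/2}b$ has the law of $\|e\|U/|\xi|$, where $U$ is uniform on the sphere and the three factors are independent. The tail limit is therefore $\sqrt{2/\pi}\,\mathsf E\|e\|$. If $F=\Phi$, then $\|e\|U\sim N(0,I_k)$, which gives the Cauchy law. $\square$

## Appendix D. Proof of Theorem 4 (Model selection consistency)

Let $\gamma\supseteq\gamma_T$. The score at $\beta^*$ is $O_P(\sqrt n)$. Since $-1\le\lambda'<0$, the uniform law of large numbers places the negative Hessian between $cnI$ and $CnI$ on the unit ball around $\beta^*$, for large $n$. Together with (4) and (6), this gives
$$\log m_\gamma=\log P_{\beta^*}-\tfrac12(|\gamma|+1)\log n+O_P(1).$$
Every strict supermodel of $\gamma_T$ therefore has a vanishing Bayes factor against $\gamma_T$.

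If $\gamma\not\supseteq\gamma_T$, its parameter space lies at a positive distance from $\beta^*$. Lemma 1, the first bound in (5), and (4) for the full model give $m_\gamma\le A_\gamma\le P_{\beta^*}e^{-cn}$ for large $n$. There are finitely many models, so the result follows. $\square$

## Appendix E. Proof of Theorem 5 (Computation)

We use two published results. The first concerns a convex body given by a membership oracle, which contains a known unit ball and has diameter at most $M$. If an evaluable function on the body has a concave $M$-Lipschitz logarithm, its integral can be approximated to relative error $\epsilon$ in randomized time polynomial in the dimension, $M$ and $1/\epsilon$ (Applegate and Kannan, 1991; Lovász and Vempala, 2006). The second is that the number of independent sets of each size in a matroid has a fully polynomial randomized approximation scheme, given an independence oracle (Anari et al., 2024).

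The second result handles $N(X)$. For $A$, let $R=\lceil n+2+\log(8n/\epsilon)\rceil$ and restrict the integral to $\mathcal C(X,y)\cap[-R,R]^n$. The omitted mass is at most $2ne^{-R}\le\epsilon A/4$, because $A\ge2^{-n}$. The body contains the unit ball centered at $y$ and has diameter at most $2R\sqrt n$. Membership is a linear program, and $\sum_i\log f(u_i)$ is concave and $R\sqrt n$-Lipschitz on the body. The first result applies. $\square$

## Appendix F. Proof of Theorem 6 (Arbitrary designs)

The square-root argument below is standard (Barron and Cover, 1991). Put $L=np$ and $P^*=P_{\beta^*}$. Since $N_{\gamma_T}\le(n+1)^{s+1}\le L^{s+1}$, Theorem 1 gives
$$\Pi(\gamma\mid y)\le L^{3s+1}\rho^{|\gamma|}\,m_\gamma(y)/P^*(y).\tag{7}$$
The last ratio has expectation one. Models with $|\gamma|\ge3s+2$ therefore have expected total mass at most $L^{3s+1}\sum_{j\ge3s+2}(p\rho)^j\le2/L$.

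Now let $|\gamma|\le3s+1$. Classify coefficient vectors $b$ according to which of the inequalities $F(x_{\gamma,i}'b)\le j/n^2$ they satisfy, for $i\le n$ and $0<j<n^2$. These define fewer than $n^3$ half-spaces, so there are at most $n^{3(|\gamma|+1)}\le L^{9s+6}$ classes. Choose a representative $b_c$ of each class. A union bound gives
$$A_\gamma(y)\le\sum_c\prod_i\{F(y_ix_{\gamma,i}'b_c)+n^{-2}\}.$$
Write $h^2_{ci}=h^2(F(x_{\gamma,i}'b_c),F(x_i'\beta^*))$. Subadditivity of the square root yields
$$\sum_y\sqrt{P^*(y)A_\gamma(y)}\le\sum_c\prod_i\Big(1-h_{ci}^2+\frac{\sqrt2}n\Big)\le L^{9s+6}e^{\sqrt2-H^2(\gamma)}.$$
Apply $\Pi\le\sqrt\Pi$ to (7), and use $m_\gamma\le A_\gamma$ and $\sum_\gamma\rho^{|\gamma|/2}\le e^{1/2}$. The small models with $H^2(\gamma)>12(s+1)\log L$ then have expected total mass at most
$$7L^{(3s+1)/2+9s+6-12(s+1)}\le7L^{-11/2}\le1/L.\qquad\square$$

## Appendix G. Proof of Theorem 7 (Irrelevant covariates)

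**Lemma 2.** *For any column $z$, $N(X)\le N([X,z])\le(n+1)N(X)$. If $z$ has a density, then almost surely $N([X,z])\ge nN(X)/\{2(d+1)\}$.*

*Proof.* An independent set of $X$ is independent for $[X,z]$. An independent set of $[X,z]$ becomes independent for $X$ after at most one index is removed. This proves the first claim.

If $z$ has a density, then almost surely $I\cup\{i\}$ is independent for $[X,z]$ whenever $I$ is independent for $X$ and $i\le n$. There are $nN(X)$ such pairs $(I,i)$, and each resulting set arises from at most $2(d+1)$ of them. $\square$

For the rest of the paper, $F=\Phi$. Fix $(X,y)$ and write $\mathcal C=\mathcal C(X,y)$. Let $\mathsf E_{\mathcal C}$ denote expectation over $\varepsilon$ given $\varepsilon\in\mathcal C$, and put
$$A(v)=\Pr(\varepsilon+v\in\mathcal C),\qquad A=A(0),\qquad G=\mathsf E_{\mathcal C}\,\varepsilon .$$
Shifting the Gaussian density gives
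$$A(v)=A\,\mathsf E_{\mathcal C}\exp(v'\varepsilon-\|v\|^2/2).\tag{8}$$
The function $\log A(v)$ is concave (Prékopa, 1973), and its gradient at zero is $G$. Together with Jensen's inequality, this yields
$$A\,e^{G'v-\|v\|^2/2}\le A(v)\le A\,e^{G'v}.\tag{9}$$
Take $v=G$ in the left inequality. In the right one, take $v$ in the orthant of $y$, where $A(v)\ge A$. We obtain
$$\|G\|^2\le2\log(1/A)\le2n\log2,\qquad y_iG_i\ge0\ \text{ for all }i.\tag{10}$$

**Lemma 3.** *If $z\sim N(0,I_n)$, then $\mathsf E\,A([X,z],y)\le(1+\tfrac32n)A$.*

*Proof.* We may assume that $\mathcal C\ne\mathbb R^n$. Let $\mathcal D_j$ be its facets, with inward unit normals $\nu_j$. Let $a_j$ be the standard Gaussian measure of $\mathcal D_j$ within $\nu_j^\perp$.

Suppose that $\varepsilon\notin\mathcal C$ but the line $\varepsilon+\mathbb Rz$ meets $\mathcal C$. The nearest point of entry lies on a facet whose inequality $\varepsilon$ violates. So, for some $j$,
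$$\nu_j'\varepsilon<0\qquad\text{and}\qquad\varepsilon-\frac{\nu_j'\varepsilon}{\nu_j'z}\,z\in\mathcal D_j .$$
Given $(\nu_j'\varepsilon,\nu_j'z)$, the last vector is a centered isotropic Gaussian vector in $\nu_j^\perp$. Since $\mathcal D_j$ is a cone, the displayed event has probability $a_j/2$. Hence
$$\mathsf EA([X,z],y)\le A+\tfrac12\sum_ja_j.$$
This is the simplest case of the conic Crofton formula (Amelunxen and Lotz, 2017).

The divergence theorem gives $A\,G'y=(2\pi)^{-1/2}\sum_j(\nu_j'y)a_j$. Because $\mathcal C$ contains the orthant of $y$, we have $\nu_j'y=\|\nu_j\|_1\ge1$. By (10),
$$\tfrac12\sum_ja_j\le\sqrt{\pi/2}\,A\sqrt n\,\|G\|\le n\sqrt{\pi\log2}\,A\le\tfrac32nA.\qquad\square$$

To prove the theorem, add the columns of $J$ one at a time. Given $y$ and the columns already present, the next column is a vector in their span plus a positive multiple of a standard Gaussian vector. If $d$ columns are present, Lemmas 2 and 3 bound the expected Bayes factor for this step by
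$$(1+\tfrac32n)\,\frac{2(d+1)}n\le5(d+1).$$
At step $j$ we have $d=s+j$, which proves (2). The supermodels with $k$ extra covariates then have expected total posterior odds at most
$$(5p\rho)^k\binom{s+1+k}k.\tag{11}$$
Summing the negative binomial series over $k\ge1$ gives the second claim. $\square$

## Appendix H. Proof of Theorem 8 (Selection at the optimal signal strength)

Constants $c,C,c_0,c_1,\dots$ are positive and depend only on $(\Psi,B,D)$. Note that $D\ge1$. Put $L=np$.

By Chebyshev's inequality, there is $c_0\in(0,1)$ with $\mathsf E\max\{\Psi(\eta_i),1-\Psi(\eta_i)\}\le e^{-c_0}$. Theorem 1 gives $\mathsf E[A_\gamma\mid X]\le N_\gamma\max_y\Pr(y\mid X)$. Taking expectations and applying Markov's inequality,
$$\Pr(A_\gamma>e^{-c_0n/4})\le(n+1)^{|\gamma|+1}e^{-3c_0n/4}.\tag{12}$$
Choose $t_0\ge1$ with $\Phi(t_0)\ge e^{-c_0/8}$. Since $A(t_0y)\ge\Phi(t_0)^n$, (9) and (10) show that
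$$A\le e^{-c_0n/4}\quad\Longrightarrow\quad\|G\|_1=G'y\ge2c_1n,\qquad c_1=c_0/(16t_0).\tag{13}$$
Condition (3) with $\gamma=\emptyset$ gives $s\log L\le B^2n/K$. Since $n\ge K$, taking $K$ large ensures that
$$(n+1)^{5s+1}\le e^{c_0n/2},\qquad5(s+2)\le n.\tag{14}$$

### Omitted covariates

**Lemma 4.** *If $|\gamma|\le5s$ and $\tau=\tau(\gamma)>0$, then*
$$\Pr\big(A_{\gamma\cup\gamma_T}<e^{cn\tau^2}A_\gamma\big)\le4e^{-cn\tau^2}.$$

*Proof.* Write $\eta_i=u_i+\tau z_i$ with $u_i=\mathsf E(\eta_i\mid w_{\gamma,i})$. In both cases, $u_i$ is affine in $w_{\gamma,i}$, so $z$ lies in the column space of $X_{\gamma\cup\gamma_T}$. Also, $z_i$ is independent of $w_{\gamma,i}$, with mean zero, variance one and $\mathsf Ee^{tz_i}\le e^{D^2t^2/2}$. Let $G$ and $A(\cdot)$ refer to $\mathcal C(X_\gamma,y)$.

Choose a constant $R\ge4/c_1$ so large that $\Pr(|u_i|>R)\le c_1^2/16$ and
$$\mathsf E\big[(z_1-z_2)^2;\ |z_1|,|z_2|\le R\big]\ge1 .$$
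Let $I=\{i:c_1\le|G_i|\le R,\ |u_i|\le R\}$. By (12) and (14), the premise of (13) fails with probability at most $e^{-c_0n/4}$. When it holds, $\|G\|^2\le2n$ and the Cauchy–Schwarz inequality give at least $c_1^2n/2$ indices with $|G_i|\ge c_1$. At most $c_1^2n/8$ indices have $|G_i|>R$. By Hoeffding's inequality, at most $c_1^2n/8$ have $|u_i|>R$, except with probability $e^{-cn}$. Thus $|I|\ge c_1^2n/4$ outside two exponentially unlikely events, both determined by $(X_\gamma,y)$.

Condition on $(X_\gamma,y)$. The variables $\zeta_i=y_iz_i$ are independent. Let $\zeta$ denote the fixed sign $y_i$ times an unconditioned copy of $z_i$. The law of $\zeta_i$ is that of $\zeta$, reweighted by
$$q_i(\zeta)=\begin{cases}\Psi(u_i+\tau\zeta),&y_i=1,\\ 1-\Psi(u_i-\tau\zeta),&y_i=-1.\end{cases}$$
With $\tilde\zeta$ an independent copy of $\zeta$, for $t\ge0$ we have
$$\mathsf E[e^{-t\zeta_i}\mid X_\gamma,y]=\mathsf Ee^{-t\zeta}-\frac{\mathsf E\big[(e^{-t\tilde\zeta}-e^{-t\zeta})(q_i(\zeta)-q_i(\tilde\zeta))\big]}{2\,\mathsf Eq_i(\zeta)} .$$
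The product in the numerator is nonnegative, because $q_i$ is increasing. If $i\in I$ and $t\le1$, restricting to $|\zeta|,|\tilde\zeta|\le R$ shows that the subtracted term is at least
$$\tfrac12\,t\tau e^{-R}\min_{|v|\le R+BR}\psi(v).$$

By (10), $G'z=\sum_i|G_i|\zeta_i$. Take $t=\theta|G_i|$ with $0<\theta\le1/R$ and multiply over $i$. This gives
$$\mathsf E[e^{-\theta G'z}\mid X_\gamma,y]\le\exp(D^2\theta^2n-c_2\theta\tau n).$$
We may assume that $c_2\le1/(BR)$, so that $\theta=c_2\tau/(4D^2)$ is admissible. Then $G'z\ge c_2\tau n/2$, except with probability $\exp\{-c_2^2n\tau^2/(16D^2)\}$. By Bernstein's inequality, $\|z\|^2\le2n$ except with unconditional probability $e^{-cn}$. Outside the four exceptional events, (9) gives
$$A_{\gamma\cup\gamma_T}\ge A(\theta z)\ge A_\gamma\exp(\theta c_2\tau n/2-\theta^2n)\ge A_\gamma\exp\{c_2^2n\tau^2/(16D^2)\}.$$
Since $\tau\le B$, each exceptional probability is at most $e^{-cn\tau^2}$ after $c$ is reduced. $\square$

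### A sub-Gaussian irrelevant covariate

We use Theorem 1.1 of Hargé (2004). If a random vector has a log-concave density with respect to $N(0,I_n)$, then every convex function of the centered vector has expectation at most its expectation under $N(0,I_n)$. This applies to $\varepsilon-G$ under $\mathsf E_{\mathcal C}$.

**Lemma 5.** *There is a constant $\alpha\in(0,c_0/4]$ with the following property. If $A=A(X,y)\le e^{-c_0n/4}$ and $z$ has independent entries satisfying the moment conditions in (b), then*
$$\mathsf E\big[\{A([X,z],y)/A\}^\alpha\big]\le Cn^4 .$$

*Proof.* The function $\omega(t)=|t|^3/(1+|t|)$ is convex. For $|\delta|\le1$ and all real $t$,
$$\log\mathsf E\exp(tz_i-\delta^2z_i^2/2)\le(t^2-\delta^2)/2+C\{|\delta|^3+\omega(t)\}.$$
For $|t|\le1$ this is Taylor's formula with a third-order remainder. For $|t|>1$ it follows from the sub-Gaussian bound.

Apply this inequality inside (8) with $t=\delta(\varepsilon_i-G_i)$, and use $\|\varepsilon-G\|^2=\|\varepsilon\|^2-2G'(\varepsilon-G)-\|G\|^2$. The result is
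$$\mathsf E\Big[\frac{A(\delta z)}Ae^{-\delta G'z}\Big]\le e^{-\delta^2\|G\|^2/2+C|\delta|^3n}\ \mathsf E_{\mathcal C}\,e^{T_1+T_2+T_3},$$
where
$$T_1=\tfrac12\delta^2(\|\varepsilon\|^2-n),\qquad T_2=-\delta^2G'(\varepsilon-G),\qquad T_3=C\sum_i\omega\big(\delta(\varepsilon_i-G_i)\big).$$
Because $\mathcal C$ is a cone, $\|\varepsilon\|^2$ remains $\chi^2_n$ under $\mathsf E_{\mathcal C}$. Thus $\mathsf E_{\mathcal C}e^{3T_1}\le e^{C\delta^4n}$ for small $\delta$. Hargé's inequality likewise gives $\mathsf E_{\mathcal C}e^{3T_2}\le e^{9\delta^4n}$ and $\mathsf E_{\mathcal C}e^{3T_3}\le e^{C|\delta|^3n}$.

By (13), $\|G\|^2\ge4c_1^2n$. Hölder's inequality therefore gives a constant $\delta_0\le1$ such that
$$\mathsf E\Big[\frac{A(\delta z)}Ae^{-\delta G'z}\Big]\le e^{-\delta^2\|G\|^2/4},\qquad|\delta|\le\delta_0 .$$
Put $\alpha_0=1/(8D^2)$. Hölder's inequality again, with the sub-Gaussian bound for $G'z$, yields
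$$\mathsf E\big[\{A(\delta z)/A\}^{\alpha_0}\big]\le e^{-\alpha_0\delta^2\|G\|^2/8}\le e^{-c\delta^2n},\qquad|\delta|\le\delta_0 .\tag{15}$$
Hence the event
$$\mathcal G=\big\{\|z\|_\infty\le n,\ A(\delta_0z)\le e^{-4}A,\ A(-\delta_0z)\le e^{-4}A\big\}$$
fails with probability at most $Ce^{-c_3n}$.

It remains to pass from fixed $\delta$ to all $\delta$. The density of $\varepsilon+y/n$ is at most $e^3$ times that of $\varepsilon$ on $\{u:y'u\le3n\}$. The complement has probability at most $e^{-2n}\le A/3$ under the shifted law. So, for every $v$,
$$A(v+y/n)\le e^3A(v)+A/3.\tag{16}$$
On $\mathcal G$, this gives $A(\pm\delta_0z+y/n)<A$. Since $A(v)\ge A$ for $v\in\mathcal C$, neither vector $\pm\delta_0z+y/n$ lies in $\mathcal C$.

Suppose that $\varepsilon+\delta z\in\mathcal C$ and $\|\varepsilon\|_\infty\le3n$. Then $\delta z+3ny\in\mathcal C$. Multiplying by $\delta_0/|\delta|$ shows that $|\delta|<3n^2$ on $\mathcal G$. Round $\delta$ to a point $\tilde\delta$ of the grid $\Delta=n^{-2}\mathbb Z\cap[-3n^2,3n^2]$. Then $\varepsilon+\tilde\delta z+y/n\in\mathcal C$. Since $\Pr(\|\varepsilon\|_\infty>3n)\le A$, (16) gives, on $\mathcal G$,
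$$\frac{A([X,z],y)}A\le1+\sum_{\delta\in\Delta}\Big\{e^3\frac{A(\delta z)}A+\frac13\Big\}.$$

Take $\alpha=\min(\alpha_0,c_3,c_0/4)$ and use subadditivity of $t^\alpha$. The grid has at most $7n^4$ points. Those with $|\delta|\le\delta_0$ are controlled by (15). For the others, log-concavity gives $A(\delta z)\le A$ on $\mathcal G$. The complement of $\mathcal G$ contributes at most $2^{\alpha n}Ce^{-c_3n}\le C$. $\square$

### Completion of the proof

For $J$ disjoint from $\gamma_T$, let $R_J=\Pi(\gamma_T\cup J\mid y)/\Pi(\gamma_T\mid y)$. We claim that there is $\alpha\in(0,1]$ with $a\alpha\ge2$ such that
$$\sum_{|J|=k}\mathsf ER_J^\alpha\le L^{-a\alpha k/2}\qquad\text{for all }k\ge0.\tag{17}$$

In case (a), take $\alpha=1$. By (11) and (14), the sum is at most $\{5p\rho(s+2)\}^k\le L^{-(a-1)k}$, and $a-1\ge a/2$.

In case (b), take $\alpha$ from Lemma 5. The columns in $J$ are independent of each other and of $(y,X_{\gamma_T})$. Add them one at a time. On the event $A_{\gamma_T\cup J}\le e^{-c_0n/4}$, the hypothesis of Lemma 5 holds at every step, because $A$ increases with the model. By (12) and (14), the complementary event has probability at most $(n+1)^ke^{-c_0n/4}$. The ratio $A_{\gamma_T\cup J}/A_{\gamma_T}$ never exceeds $2^n$. Hence
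$$\mathsf E\big[(A_{\gamma_T\cup J}/A_{\gamma_T})^\alpha\big]\le(Cn^4)^k+(n+1)^k .$$
Since $N_{\gamma_T\cup J}\ge N_{\gamma_T}$, the sum in (17) is at most $L^{(C'-a\alpha)k}$ for a constant $C'\ge1$. So (17) holds for $a\ge a_0=2C'/\alpha$.

Now write a general model as $\gamma=(\gamma_T\setminus M)\cup J$, with $M\subseteq\gamma_T$, $|M|=l$ and $|J|=k$. By Lemma 2 and $\min(1,t)\le t^\alpha$,
$$\Pi(\gamma\mid y)\le\Big(L^{(a+1)l}\,\frac{A_\gamma}{A_{\gamma_T\cup J}}\,R_J\Big)^\alpha,\qquad \frac{A_\gamma}{A_{\gamma_T\cup J}}\le1 .$$
The models other than $\gamma_T$ fall into three groups.

- **$l=0$ and $k\ge1$.** By (17), their expected mass is at most $\sum_{k\ge1}L^{-k}=1/(L-1)$.
- **$l\ge1$ and $k\ge5l$.** There are at most $L^l$ choices of $M$. By (17), the expected mass is at most
$$\sum_{l\ge1}2L^{\,l+(a+1)\alpha l-5a\alpha l/2}\le\sum_{l\ge1}2L^{-l}=\frac2{L-1}.$$
- **$l\ge1$ and $k<5l$.** Here $|\gamma|\le5s$, and there are at most $L^{6l}$ such models for each $l$. Lemma 4, condition (3) and $\mathsf ER_J^\alpha\le1$ give
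$$\mathsf E\,\Pi(\gamma\mid y)\le4L^{-cKl}+L^{\alpha(a+1-cK)l}\le2L^{-7l}$$
for $K$ large. The expected mass of this group is at most $2/(L-1)$.

The total is at most $5/(L-1)\le6/L$. $\square$
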